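\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
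\newcommand{\GP}{\mathcal{GP}_{(\mathcal{X},\mathcal{Y})}}
\newcommand{\GI}{\mathcal{GI}_{(\mathcal{Y},\mathcal{Z})}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\Thick}{\mathrm{Thick}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title[Model structures on relative Gorenstein categories]{A direct construction of the model structures on relative Gorenstein categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Mendoza and P\'erez proved that a category which is strongly Gorenstein relative to a G-admissible triple carries, under a further finiteness condition, a hereditary abelian model structure whose trivial objects are those of finite injective dimension. We give a short proof from the definitions, in which the only quoted result is Hovey's correspondence. It uses just one of the four axioms of a G-admissible triple and does not need the further finiteness condition. We also recover the homotopy category, and show that the model structure and its dual have the same weak equivalences.
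\end{abstract}

\maketitle

\section*{Introduction}

The goal of this note is to simplify the construction of the abelian model structures attached to a relative Gorenstein category.

The prototypes are Hovey's Gorenstein projective and Gorenstein injective model structures on the modules over an Iwanaga-Gorenstein ring \cite[\S\,8]{Hovey}. Beligiannis and Reiten \cite{BR} studied a categorical counterpart of these rings. Estrada, Mendoza and P\'erez \cite{EMP} relativized it, using the admissible pairs of Becerril, Mendoza and Santiago \cite{BMS}, and arrived at the notion of a strongly $(\mcX,\mcY,\mcZ)$-Gorenstein category. Their main result \cite[Thm. 4.41]{EMP} produces model structures on such categories. We prove it in the following form.

\begin{maintheorem}
Let $(\mcX,\mcY)$ be a GP-admissible pair and $(\mcY,\mcZ)$ a GI-admissible pair in an abelian category $\mcC$. Suppose that each object of $\mcC$ has finite $(\mcX,\mcY)$-Gorenstein projective dimension and finite $(\mcY,\mcZ)$-Gorenstein injective dimension, and that each object of $\omega := \mcX \cap \mcY$ has finite injective dimension. Then $\mcC$ has a unique abelian model structure with cofibrant objects ${}^\perp\mcY$, fibrant objects $\omega^\perp$, and trivial objects those of finite injective dimension. This model structure is hereditary.
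\end{maintheorem}

Every strongly $(\mcX,\mcY,\mcZ)$-Gorenstein category meets these hypotheses by definition. The theorem in \cite{EMP} also assumes that the objects of $\nu := \mcY \cap \mcZ$ have finite injective dimension relative to $\omega$.

The proof in \cite{EMP}, which is the only one we know of, starts from a cotorsion pair $(\GP,\omega^\wedge)$ supplied by \cite{BMS}. From this pair it forms a further class of Gorenstein objects, $\mathcal{GI}_{(\omega,\omega^\wedge)}$. An extension \cite[Thm. 3.1]{EMP} of a theorem of Xu \cite{Xu} then gives an exact model structure on the objects of finite dimension with respect to that class. Finally, the underlying category, the fibrant objects and the trivial objects are each identified with the desired ones. These steps rest on the thickness theorems and dimension formulas of \cite{AB,BMPS,BMS}. Related constructions, such as those of Gillespie \cite{GiTriple} and of Becerril and P\'erez \cite{BP}, take complete cotorsion pairs as their input, whereas here these pairs are what has to be found.

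We check the hypotheses of Hovey's correspondence directly on the three classes in the statement, whose closure properties follow at once from the long exact sequences of $\Ext$. Two observations keep this short.
\begin{itemize}
\item The approximations for the first cotorsion pair can be built in the closure of $\GP$ under extensions. So we never need to know that $\GP$ is itself closed under extensions, direct summands or kernels of epimorphisms.
\item The dual argument for $(\mcY,\mcZ)$ almost gives the approximations for the second cotorsion pair. Their only defect is that the trivial terms may fail to be cofibrant, and the first approximations repair this. So no further class of Gorenstein objects and no auxiliary model structure is needed.
\end{itemize}

The individual tools are classical. Lemma \ref{lem:cogenerator} is a form of the horseshoe argument (compare Auslander and Reiten's \cite[Prop. 5.1]{AR}). Lemma \ref{lem:approx} and its proof are Auslander and Buchweitz's \cite[Thm. 1.1]{AB}, and the splitting in Lemma \ref{lem:orth} belongs to the same theory (see \cite[\S\,4]{AB} and \cite[Prop. 2.7]{BMPS}). Correcting an approximation by a pullback goes back to Salce \cite{Salce}. We prove all of them in full, so that the whole argument is on display.

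\subsection*{Organization}

Section \ref{sec:prelims} fixes terminology and states Hovey's correspondence. Section \ref{sec:objects} contains the three lemmas just mentioned. In Section \ref{sec:models} we prove the theorem (Theorem \ref{thm:main}), and then describe the homotopy category and the trivial objects. Corollary \ref{cor:full} collects all the assertions of \cite[Thm. 4.41]{EMP} and compares the model structure with its dual.

\subsection*{Notations and conventions}

We work in an arbitrary abelian category $\mcC$, and $\Ext$ means Yoneda Ext. Classes of objects are closed under isomorphisms, and finite coproducts include the empty one. Short exact sequences are written $A \mono B \epi C$.

\section{Preliminaries}\label{sec:prelims}

Let $\mcS$ be a class of objects of $\mcC$.

\subsection*{Orthogonal classes}

We write $\mcS^\perp$ for the class of objects $C$ such that $\Ext^i(\mcS,C) = 0$ for all $i \geq 1$. It is closed under extensions, direct summands and cokernels of monomorphisms. The class ${}^\perp\mcS$ has the dual definition and properties.

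Given short exact sequences $M^j \mono T^j \epi M^{j+1}$ for $j \geq 0$, dimension shifting yields, for $i \geq 1$ and $n \geq 0$,
\begin{align}
\Ext^i(M^0,N) & \cong \Ext^{i+n}(M^n,N) && \text{if every } T^j \in {}^\perp N, \label{eq:shift1} \\
\Ext^i(N,M^n) & \cong \Ext^{i+n}(N,M^0) && \text{if every } T^j \in N^\perp. \label{eq:shift2}
\end{align}
A complex is \emph{$\Hom(-,\mcS)$-acyclic} if $\Hom(-,S)$ sends it to an exact complex for every $S \in \mcS$.

\begin{remark}\label{rmk:cycles}
An exact complex $T_\bullet$ with terms in ${}^\perp\mcS$ is $\Hom(-,\mcS)$-acyclic if, and only if, all its cycles $Z_m$ lie in ${}^\perp\mcS$. Indeed, acyclicity means that every map $Z_m \to S$ with $S \in \mcS$ extends to $T_m$, that is, $\Ext^1(Z_{m-1},\mcS) = 0$ for all $m$. The higher groups then vanish by \eqref{eq:shift1}.
\end{remark}

\subsection*{Relative homological dimensions}

The class $\mcS^\wedge$ consists of the objects $C$ with an exact sequence $0 \to S_n \to \cdots \to S_0 \to C \to 0$, for some $n \geq 0$ and $S_k \in \mcS$. It is contained in any class that contains $\mcS$ and is closed under cokernels of monomorphisms. The class $\mcS^\vee$ is dual.

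We write $C \in \mcI^{<\infty}_{\mcS}$ if there is an $n \geq 0$ with $\Ext^i(\mcS,C) = 0$ for all $i > n$, and define $\mcP^{<\infty}_{\mcS}$ dually. The subscript is omitted when $\mcS = \mcC$. By the long exact sequences of $\Ext$, these classes are \emph{thick}: they are closed under direct summands, and contain the third term of any short exact sequence of which they contain two. The smallest thick class containing $\mcS$ is $\Thick(\mcS)$.

\subsection*{Cotorsion pairs and model structures}

Let $\mcU$ and $\mcV$ be classes closed under direct summands, with $\mcV \subseteq \mcU^\perp$. Suppose that every $C \in \mcC$ has \emph{approximations}
\[
V \mono U \epi C \quad \text{and} \quad C \mono V' \epi U', \qquad U, U' \in \mcU, \quad V, V' \in \mcV.
\]
If $\Ext^1(C,\mcV) = 0$, the first sequence splits, and so $C \in \mcU$. Likewise $\Ext^1(\mcU,C) = 0$ implies $C \in \mcV$. Thus these conditions say exactly that $(\mcU,\mcV)$ is a \emph{hereditary complete cotorsion pair}.

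A model structure on $\mcC$ is \emph{abelian} if its cofibrations are the monomorphisms with cofibrant cokernel and its fibrations are the epimorphisms with fibrant kernel. An object $C$ is \emph{trivial} if $0 \to C$ is a weak equivalence. We use Hovey's correspondence \cite[Thm. 2.2]{Hovey} in Gillespie's version \cite[Coroll. 3.4 \& \S\,4]{GiExact}, which requires no infinite limits or colimits.

\begin{theorem}[Hovey, Gillespie]\label{thm:Hovey}
Let $\mcW$ be thick, and let $(\mcA,\mcW \cap \mcB)$ and $(\mcA \cap \mcW,\mcB)$ be complete cotorsion pairs in $\mcC$. Then there is a unique abelian model structure with cofibrant objects $\mcA$, trivial objects $\mcW$ and fibrant objects $\mcB$. Its homotopy category is equivalent to the quotient of $\mcA \cap \mcB$ by the maps that factor through an object of $\mcA \cap \mcW \cap \mcB$.
\end{theorem}

In this situation $(\mcA,\mcW,\mcB)$ is called a \emph{Hovey triple}. The triple and its model structure are \emph{hereditary} if both cotorsion pairs are.

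\section{Approximations from relative Gorenstein objects}\label{sec:objects}

A subclass $\omega \subseteq \mcS$ is a \emph{relative cogenerator} in $\mcS$ if each object of $\mcS$ embeds in an object of $\omega$ with cokernel in $\mcS$. Following \cite[Def. 3.1]{BMS}, a pair $(\mcX,\mcY)$ is \emph{GP-admissible} if:
\begin{itemize}
\item $\mcX \subseteq {}^\perp\mcY$, and each object of $\mcC$ is a quotient of an object of $\mcX$;
\item both classes are closed under finite coproducts, and $\mcX$ under extensions;
\item $\omega := \mcX \cap \mcY$ is a relative cogenerator in $\mcX$.
\end{itemize}
The class $\GP$ of \emph{$(\mcX,\mcY)$-Gorenstein projective objects} consists of the cycles of the exact $\Hom(-,\mcY)$-acyclic complexes with terms in $\mcX$. A pair $(\mcY,\mcZ)$ is \emph{GI-admissible} if $(\mcZ,\mcY)$ is GP-admissible in $\mcC^{\rm op}$, and then $\GI$ is the class of $(\mcZ,\mcY)$-Gorenstein projective objects of $\mcC^{\rm op}$. Having finite Gorenstein projective (resp., injective) dimension means lying in $\GP^\wedge$ (resp., $\GI^\vee$).

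For the rest of this section, fix a GP-admissible pair $(\mcX,\mcY)$, and let $\mcE$ be the smallest class that contains $\GP$ and is closed under extensions. The complexes $0 \to X = X \to 0$ and Remark \ref{rmk:cycles} show that
\[
\omega \subseteq \mcX \subseteq \GP \subseteq \mcE \subseteq {}^\perp\mcY.
\]

\begin{lemma}\label{lem:cogenerator}
The class $\omega$ is a relative cogenerator in $\mcE$.
\end{lemma}

\begin{proof}
Write $M \preceq N$ if there is a monomorphism $M \to N$ with cokernel in $\mcE$. This relation is transitive because $\mcE$ is closed under extensions. Consider the objects $E \in \mcE$ such that $E \preceq W$ for some $W \in \omega$. They include each $G \in \GP$, since the definitions give $G \preceq X \preceq W$ with $X \in \mcX$ and $W \in \omega$. It remains to see that they are closed under extensions.

Take $E_1 \mono E \epi E_2$ with $E_k \in \mcE$ and $E_k \preceq W_k \in \omega$. The pushout of this sequence along $E_1 \mono W_1$ splits, as $\Ext^1(E_2,W_1) = 0$. Hence
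\[
E \preceq W_1 \oplus E_2 \preceq W_1 \oplus W_2 \in \omega. \qedhere
\]
\end{proof}

In the next two lemmas, $\mcD \subseteq {}^\perp\omega$ is any class that is closed under extensions and has $\omega$ as a relative cogenerator. The main theorem uses $\mcD = \mcE$. The case $\mcD = \mcX$ is needed only in Proposition \ref{prop:trivial}.

\begin{lemma}[Auslander and Buchweitz]\label{lem:approx}
Every $C \in \mcD^\wedge$ fits into exact sequences
\[
L \mono D \epi C \quad \text{and} \quad C \mono L' \epi D', \qquad D, D' \in \mcD, \quad L, L' \in \omega^\wedge.
\]
\end{lemma}

\begin{proof}
The first sequence yields the second: choosing $D \mono W \epi D'$ with $W \in \omega$ and $D' \in \mcD$, we get $C \cong D/L \mono W/L \epi D'$, where $W/L \in \omega^\wedge$.

We construct the first by induction on the length of a $\mcD$-resolution of $C$. If $C \in \mcD$, take $L = 0$. Otherwise there is a sequence $K \mono D_0 \epi C$ in which $D_0 \in \mcD$ and $K$ has a shorter resolution. By induction and the previous paragraph, there is $K \mono L \epi D_1$ with $L \in \omega^\wedge$ and $D_1 \in \mcD$. The pushout $D$ of $L \leftarrow K \to D_0$ fits into $L \mono D \epi C$ and into $D_0 \mono D \epi D_1$, and the latter shows that $D \in \mcD$.
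\end{proof}

\begin{lemma}\label{lem:orth}
Let $D \in \mcD$ and $B \in \omega^\perp$.
\begin{enumerate}
\item If $D$ or $B$ lies in $\mcI^{<\infty}_{\mcD}$, then $\Ext^i(D,B) = 0$ for all $i \geq 1$.
\item If $D \in \mcI^{<\infty}_{\mcD}$ and $\omega$ is closed under direct summands, then $D \in \omega^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $D^0 = D$, choose sequences $D^j \mono W^j \epi D^{j+1}$ with $W^j \in \omega$ and $D^{j+1} \in \mcD$. By \eqref{eq:shift1},
\begin{equation}\label{eq:orth}
\Ext^i(D,B) \cong \Ext^{i+n}(D^n,B) \qquad \text{for } i \geq 1 \text{ and } n \geq 0.
\end{equation}
If $B \in \mcI^{<\infty}_{\mcD}$, the right-hand side is zero for large $n$. If $D \in \mcI^{<\infty}_{\mcD}$, then \eqref{eq:shift2} gives
\[
\Ext^1(D^{n+1},D^n) \cong \Ext^{n+1}(D^{n+1},D) = 0
\]
for large $n$, so that $D^n$ is a direct summand of $W^n$. This proves (2), and it shows that the right-hand side of \eqref{eq:orth} is again zero.
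\end{proof}

\section{The model structures}\label{sec:models}

\begin{theorem}\label{thm:main}
Let $(\mcX,\mcY)$ be GP-admissible and $(\mcY,\mcZ)$ be GI-admissible, and put $\omega := \mcX \cap \mcY$. If $\GP^\wedge = \mcC = \GI^\vee$ and $\omega \subseteq \mcI^{<\infty}$, then
\[
(\mcA,\mcW,\mcB) := ({}^\perp\mcY,\ \mcI^{<\infty},\ \omega^\perp)
\]
is a hereditary Hovey triple.
\end{theorem}

\begin{proof}
All three classes are closed under direct summands, and $\mcW$ is thick. So only the approximations and the orthogonality of the two pairs need to be checked.

\smallskip
\emph{Step 1: Approximations for $(\mcA,\mcW \cap \mcB)$.} The class $\mcW \cap \mcB$ contains $\omega$ and is closed under cokernels of monomorphisms, so it contains $\omega^\wedge$. By Lemmas \ref{lem:cogenerator} and \ref{lem:approx}, every $C \in \mcC$ has sequences
\begin{equation}\label{eq:first}
L \mono E \epi C \quad \text{and} \quad C \mono L' \epi E'
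\end{equation}
with $E, E' \in \mcE \subseteq \mcA$ and $L, L' \in \omega^\wedge \subseteq \mcW \cap \mcB$. We note two consequences. If $C \in \mcW$, then $E \in \mcW$. If $C \in \mcY$, the second sequence splits, and therefore $\mcY \subseteq \mcW$.

\smallskip
\emph{Step 2: Approximations for $(\mcA \cap \mcW,\mcB)$.} Put $\nu := \mcY \cap \mcZ$. Then $\nu^\vee \subseteq \mcW$, since $\mcY \subseteq \mcW$. The same two lemmas, applied to $(\mcZ,\mcY)$ in $\mcC^{\rm op}$, give for every $C \in \mcC$ sequences
\[
H_1 \mono N_1 \epi C \quad \text{and} \quad C \mono H_2 \epi N_2
\]
with $H_k \in \mcY^\perp \subseteq \mcB$ and $N_k \in \nu^\vee \subseteq \mcW$. Step 1 provides $L_k \mono E_k \epi N_k$ with $L_k \in \mcB$ and $E_k \in \mcA \cap \mcW$. Let $B_k$ be the pullback of $H_k \to N_k \leftarrow E_k$. It fits into $L_k \mono B_k \epi H_k$, so $B_k \in \mcB$. The resulting sequences
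\[
B_1 \mono E_1 \epi C \quad \text{and} \quad C \mono B_2 \epi E_2
\]
are the required approximations.

\smallskip
\emph{Step 3: Orthogonality of both pairs.} Let $A \in \mcA$ and $B \in \mcB$, with one of them in $\mcW$. The class $A^\perp$ contains $\omega$, and hence $\omega^\wedge$. So the sequence $L \mono E \epi A$ from \eqref{eq:first} splits, and $A$ is a direct summand of $E$. One of $E$ and $B$ lies in $\mcW \subseteq \mcI^{<\infty}_{\mcE}$. By Lemma \ref{lem:orth} (1) we get $\Ext^i(E,B) = 0$, and thus $\Ext^i(A,B) = 0$, for all $i \geq 1$.
\end{proof}

By Theorem \ref{thm:Hovey}, this proves the theorem in the introduction. The rest of the note concerns the supplementary assertions of \cite[Thm. 4.41]{EMP}.

\subsection*{The homotopy category and the trivial objects}

In this subsection we keep the hypotheses and notation of Theorem \ref{thm:main}, and we also assume that $\omega$ is closed under direct summands.

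Let $\Gor_\omega$ be the category of $\omega$-Gorenstein objects of Christensen, Estrada and Thompson \cite{CET}, as used in \cite{EMP}. Its objects are the cycles of the exact $\Hom(-,\omega)$-acyclic complexes with terms in $\omega$ and cycles in $\omega^\perp$. By Remark \ref{rmk:cycles}, these are the exact complexes with terms in $\omega$ and cycles in ${}^\perp\omega \cap \omega^\perp$, so the definition is self-dual. We write $\Gor_\omega/{\sim}$ for the quotient by the maps that factor through an object of $\omega$.

\begin{proposition}\label{prop:homotopy}
We have $\mcA \cap \mcW \cap \mcB = \omega$ and $\mcA \cap \mcB = \Gor_\omega$. Hence the homotopy category is equivalent to $\Gor_\omega/{\sim}$.
\end{proposition}

\begin{proof}
Clearly $\omega \subseteq \mcA \cap \mcW \cap \mcB$. If $M \in \mcA \cap \mcW \cap \mcB$, then Step 3 gives an object $E \cong M \oplus L$ of $\mcE \cap \mcW \cap \mcB$. By Lemma \ref{lem:cogenerator}, $E$ embeds in some $W \in \omega$ with cokernel in $\mcA$. This embedding splits by Step 3, and so $M \in \omega$.

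Let $M \in \mcA \cap \mcB$. Steps 1 and 2 give sequences
\[
M \mono W' \epi M' \quad \text{and} \quad M'' \mono W'' \epi M
\]
with $W' \in \mcW \cap \mcB$, $M' \in \mcA$, $W'' \in \mcA \cap \mcW$ and $M'' \in \mcB$. The closure properties of $\mcA$ and $\mcB$ imply that $W', W'' \in \mcA \cap \mcW \cap \mcB = \omega$ and $M', M'' \in \mcA \cap \mcB$. Iterating in both directions and splicing, we get $M \in \Gor_\omega$.

Conversely, let $M \in \Gor_\omega$. Then $M \in \mcB$, and there are sequences $M^j \mono W^j \epi M^{j+1}$ with $M^0 = M$ and $W^j \in \omega$. For $Y \in \mcY \subseteq \mcW$ and $i \geq 1$, \eqref{eq:shift1} gives $\Ext^i(M,Y) \cong \Ext^{i+n}(M^n,Y)$, which is zero for large $n$. So $M \in \mcA$. The last assertion now follows from Theorem \ref{thm:Hovey}.
\end{proof}

\begin{proposition}\label{prop:trivial}
We have $\mcI^{<\infty} = \Thick(\mcY)$ and $\mcP^{<\infty}_{\mcY} = \mcC$. If $\mcX$ is closed under kernels of epimorphisms, then also $\mcI^{<\infty} = \mcX^\wedge \cap \mcI^{<\infty}_{\mcX}$.
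\end{proposition}

\begin{proof}
The thick class $\mcP^{<\infty}_{\mcY}$ contains $\GP$, and hence $\GP^\wedge = \mcC$.

Step 1 shows that $\Thick(\mcY) \subseteq \mcW$. Let $C \in \mcW$, and take $L \mono E \epi C$ as in \eqref{eq:first}. Then $L \in \omega^\wedge$, and $E \in \omega^\vee$ by Lemma \ref{lem:orth} (2). Thus $C \in \Thick(\mcY)$. If $\mcX$ is closed under kernels of epimorphisms, then $E \in \omega^\vee \subseteq \mcX$, and so $C \in \mcX^\wedge \cap \mcI^{<\infty}_{\mcX}$.

Finally, let $C \in \mcX^\wedge \cap \mcI^{<\infty}_{\mcX}$. Lemma \ref{lem:approx} for $\mcD = \mcX$ gives $L \mono X \epi C$ with $X \in \mcX$ and $L \in \omega^\wedge \subseteq \mcW$. Then $X \in \mcI^{<\infty}_{\mcX}$, so $X \in \omega^\vee \subseteq \mcW$ by Lemma \ref{lem:orth} (2). Hence $C \in \mcW$.
\end{proof}

\subsection*{Strongly relative Gorenstein categories}

In the terminology of \cite[Def. 4.15]{EMP}, a triple $(\mcX,\mcY,\mcZ)$, with $\omega = \mcX \cap \mcY$ and $\nu = \mcY \cap \mcZ$, is \emph{G-admissible} if:
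\begin{itemize}
\item[$\mathsf{(ga1)}$] $(\mcX,\mcY)$ is GP-admissible and $(\mcY,\mcZ)$ is GI-admissible;
\item[$\mathsf{(ga2)}$] each of $\mcY$, $\omega$ and $\nu$ contains the direct summands of its objects;
\item[$\mathsf{(ga3)}$] both $\Ext^1(\GP,\nu)$ and $\Ext^1(\omega,\GI)$ vanish;
\item[$\mathsf{(ga4)}$] the objects of $\GI$ have $\Hom(\omega,-)$-acyclic $\omega$-resolutions, and those of $\GP$ have $\Hom(-,\nu)$-acyclic $\nu$-coresolutions.
\end{itemize}
Given such a triple, $\mcC$ is \emph{strongly $(\mcX,\mcY,\mcZ)$-Gorenstein} \cite[Def. 4.20]{EMP} if the injective dimension is bounded on $\omega$, the projective dimension is bounded on $\nu$, and $\GP^\wedge = \mcC = \GI^\vee$.

\begin{corollary}\label{cor:full}
The following hold in every strongly $(\mcX,\mcY,\mcZ)$-Gorenstein category $\mcC$.
\begin{enumerate}
\item There is a unique hereditary abelian model structure with Hovey triple $({}^\perp\mcY,\mcI^{<\infty},\omega^\perp)$. Its homotopy category is equivalent to $\Gor_\omega/{\sim}$, and $\mcI^{<\infty} \subseteq \mcP^{<\infty}_{\mcY}$. If $\mcX$ is closed under kernels of epimorphisms, then $\mcI^{<\infty} = \mcX^\wedge \cap \mcI^{<\infty}_{\mcX}$.

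\item There is a unique hereditary abelian model structure with Hovey triple $({}^\perp\nu,\mcP^{<\infty},\mcY^\perp)$. Its homotopy category is equivalent to $\Gor_\nu/{\sim}$, and $\mcP^{<\infty} \subseteq \mcI^{<\infty}_{\mcY}$. If $\mcZ$ is closed under cokernels of monomorphisms, then $\mcP^{<\infty} = \mcZ^\vee \cap \mcP^{<\infty}_{\mcZ}$.

\item $\mcI^{<\infty} = \mcP^{<\infty}$, and the two model structures have the same weak equivalences. In particular, $\Gor_\omega/{\sim}$ and $\Gor_\nu/{\sim}$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm:main} together with Propositions \ref{prop:homotopy} and \ref{prop:trivial}. Part (2) is part (1) for the triple $(\mcZ,\mcY,\mcX)$ in $\mcC^{\rm op}$.

For (3), Proposition \ref{prop:trivial} and its dual give $\mcI^{<\infty} = \Thick(\mcY) = \mcP^{<\infty}$. In any abelian model structure, monomorphisms with trivial cokernel and epimorphisms with trivial kernel are weak equivalences (see \cite[Lem. 5.8]{Hovey} or \cite[5.12]{NP}). By the factorization axiom, every weak equivalence is a composite of two such maps. So the trivial objects determine the weak equivalences.
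\end{proof}

\begin{remark}
Theorem \ref{thm:main} uses only $\mathsf{(ga1)}$, and Corollary \ref{cor:full} uses in addition only that $\omega$ and $\nu$ are closed under direct summands. The extra hypotheses $\nu \subseteq \mcI^{<\infty}_\omega$ and $\omega \subseteq \mcP^{<\infty}_\nu$, under which parts (1) and (2) are stated in \cite{EMP}, always hold: the thick classes $\mcI^{<\infty}_\omega$ and $\mcP^{<\infty}_\nu$ contain $\GI$ and $\GP$, respectively, and so both equal $\mcC$.
\end{remark}

\end{document}
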